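\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\W}{W^{1,\infty}}

\begin{document}
\title{A short proof of global regularity for a modified\\ Michelson-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ibdah's theorem that a modified Michelson-Sivashinsky equation has, in every dimension, a unique global strong solution whose gradient grows at most exponentially. The nonlocal term is treated as a source and estimated only in the supremum norm. One comparison with an explicit barrier then bounds the time-weighted Lipschitz constant by its initial value plus half of itself. The proof applies to all bounded Lipschitz initial data, with no periodicity or decay, and gives a growth rate that is independent of the data.
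\end{abstract}

\section{Introduction}
\subsection{Background.}
This paper concerns the initial-value problem
\begin{equation}\label{maineq}
\begin{aligned}
&\partial_t\theta-\nu\Delta\theta=\lambda|\nabla\theta|^p+\mu(-\Delta)^{\alpha}\theta,\\
&\theta(0,x)=\theta_0(x),
\end{aligned}
\end{equation}
for a scalar $\theta$ on $[0,\infty)\times\rd$. Throughout, $d\geq1$, $\nu,\mu>0$, $\alpha\in(0,1/2)$, $p\in[1,\infty)$, $\lambda\in\mathbb{R}$, and
\begin{equation}\label{singint}
(-\Delta)^{\alpha}g(x)=C_{d,\alpha}\int_{\rd}\frac{g(x)-g(x-z)}{|z|^{d+2\alpha}}\,dz
\end{equation}
is the operator with symbol $|\zeta|^{2\alpha}$. Ibdah \cite[Theorem~1.2]{Ibdah} proved that if $\theta_0\in\W(\rd)$ is periodic or vanishes at infinity, then \eqref{maineq} has a unique global strong solution, which keeps the same property and obeys
\begin{equation}\label{oldbd}
\|\nabla\theta(t,\cdot)\|_{L^\infty}\leq Be^{C_0t},\qquad B=B(\|\theta_0\|_{\W}),\quad C_0=C_0(B,\nu,\alpha,d,\mu).
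\end{equation}
Our purpose is to prove this more simply.

The model is a variant of the Michelson-Sivashinsky equation for flame fronts \cite{MS,Siv}, in which $\alpha=1/2$ and $p=2$. The nonlocal term has the destabilizing sign, so the maximum principle fails for both $\theta$ and $\nabla\theta$. The proof in \cite{Ibdah} gets around this by the method of Kiselev, Nazarov, Volberg and Shterenberg \cite{KNS,KNV}. After a local theory and a continuation criterion, it fits to the data a strict modulus of continuity $\omega$ with $\omega''(0^+)=-\infty$. It shows, using periodicity or decay, that the modulus can first be lost only at a pair of distinct points. It then excludes this by computing a modulus of continuity for $(-\Delta)^\alpha\theta$ and treating small and large distances separately. The sequel \cite{Ibdah2} applies the same apparatus to drift-diffusion systems. We know of no other proof of the theorem.

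We keep two ideas from \cite{Ibdah}: the nonlinearity cancels in a two-point comparison, and the comparison function should be an exponential in time multiplied by a concave profile. We use them in the older form due to Kruzhkov \cite{Kruzhkov}, who regarded a difference of two values of the solution as a function on a half-space and bounded it by a boundary barrier. That method is described, sharpened and extended to several dimensions by Andrews and Clutterbuck \cite{AC1,AC2}. Closely related are the method of Ishii and Lions \cite{IL} and its whole-space version by Porretta and Priola \cite{PP}, who penalize at infinity as we do. When the nonlocal term is replaced by a given Lipschitz source, the maximum principle for difference quotients already suffices, see for instance \cite[\S2]{CM}.

The simplification comes from not propagating a modulus of continuity at all. We let the size of the barrier depend on the unknown Lipschitz constant, and absorb that constant at the end. The problem to be solved is then a local one with a source, for which the weak maximum principle is enough. The only estimate needed for $(-\Delta)^\alpha$ is the one that shows that \eqref{singint} converges. Moreover, the resulting bound does not involve the nonlinearity. We may therefore truncate the nonlinearity and solve on any time interval by one contraction, with no continuation argument.

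\subsection{Main Results.}
We write $\|\cdot\|$ for the norm of $L^\infty(\rd)$, so that $\|\nabla g\|$ is the Euclidean Lipschitz constant of $g$, and we set $\|g\|_{\W}:=\|g\|+\|\nabla g\|$. Let
\[
A:=\mu(-\Delta)^\alpha,\qquad P_tg:=\Psi(t,\cdot)*g,\qquad \Psi(t,x):=(4\pi\nu t)^{-d/2}e^{-|x|^2/(4\nu t)},
\]
with $P_0g:=g$. Equation \eqref{maineq} is the case $H(q)=\lambda|q|^p$ of
\begin{equation}\label{geneq}
\partial_t\theta-\nu\Delta\theta=H(\nabla\theta)+A\theta,\qquad\theta(0,\cdot)=\theta_0.
\end{equation}

\begin{defn}\label{strongsol}
Let $X_T$ be the Banach space of continuous functions $\theta$ on $[0,T]\times\rd$ for which the norm $\sup_{t\in[0,T]}\|\theta(t)\|_{\W}$ is finite. A strong solution to \eqref{geneq} on $[0,T]$ is a function $\theta\in X_T$ such that
\begin{equation}\label{duhamel}
\theta(t)=P_t\theta_0+\int_0^tP_{t-s}\big[H(\nabla\theta(s))+A\theta(s)\big]\,ds,\qquad t\in[0,T].
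\end{equation}
A global strong solution is a function that is a strong solution on every $[0,T]$.
\end{defn}

We first dispose of globally Lipschitz nonlinearities, for which the argument is routine.

\begin{thm}\label{lipthm}
Let $H:\rd\to\mathbb{R}$ be globally Lipschitz with $H(0)=0$, and let $\theta_0\in\W(\rd)$. Then \eqref{geneq} has exactly one strong solution on each $[0,T]$, and hence a unique global strong solution $\theta$. It has the following properties.
\begin{enumerate}[(a)]
\item $\theta\in C([0,\infty);L^\infty)\cap C((0,\infty);\W)$. Continuity in $\W$ holds also at $t=0$ if and only if $\nabla\theta_0$ is uniformly continuous.
\item $\theta\in C^1_tC^2_x((0,\infty)\times\rd)$, and the equation holds pointwise for $t>0$.
\item If $\theta_0$ has period $L$ in each coordinate direction, or vanishes at infinity, then the same is true of $\theta(t)$ for every $t\geq0$.
\end{enumerate}
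\end{thm}

To state the main theorem, define
\begin{equation}\label{constants}
c_{d,\alpha}:=\frac{C_{d,\alpha}|\mathbb{S}^{d-1}|}{\alpha(1-2\alpha)},\qquad
k:=\left(\frac{4\mu c_{d,\alpha}}{\nu}\right)^{\frac{1}{2-2\alpha}},\qquad
C_0:=\nu k^2.
\end{equation}

\begin{thm}\label{mainthm}
Let $\theta_0\in\W(\rd)$. Then \eqref{maineq} has exactly one strong solution on each $[0,T]$, and hence a unique global strong solution $\theta$. It has properties (a)--(c), and
\begin{equation}\label{mainbd}
\|\nabla\theta(t)\|\leq2\|\nabla\theta_0\|\,e^{C_0t},\qquad t\geq0.
\end{equation}
\end{thm}

This gives \eqref{oldbd} with $B=2\|\theta_0\|_{\W}$. As in \cite{Ibdah}, neither constant involves $p$, $\lambda$ or the period, and $C_0\to\infty$ as $\alpha\to1/2$ or $\nu\to0$. In addition, $C_0$ is now independent of $\theta_0$, and $\theta_0$ need not be periodic or vanish at infinity.

\begin{rem}
In \cite[Definition~1.1]{Ibdah}, a strong solution is a solution of \eqref{duhamel} in $C([0,T];\W)$. This space is contained in $X_T$, so our uniqueness statement implies the one there. By (a), our solution lies in this space whenever $\nabla\theta_0$ is uniformly continuous. For all other data, such as $\theta_0=|\sin x_1|$, property (a) and uniqueness show that no solution lies in it, however small $T$ is. For such data, continuity at the single time $t=0$ in \cite[Theorem~1.2]{Ibdah} has to be taken in a weaker norm, as it is in (a). With this necessary correction, Theorem \ref{mainthm} contains that theorem in full.
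\end{rem}

In \S\ref{secprelim} we recall some facts about the heat kernel and bound the operator $A$. Theorem \ref{lipthm} is proved in \S\ref{seclip}. The gradient estimate, which is the heart of the paper, and Theorem \ref{mainthm} are proved in \S\ref{secmain}. A few remarks follow in \S\ref{secconcl}.

\section{Preliminaries}\label{secprelim}
\subsection{The Heat Kernel.}
Fix $T>0$, let $C$ denote constants that depend only on $d,\nu,T$, and put $\delta_hg:=g(\cdot+h)-g$. By scaling, $\|\nabla^j\Psi(s,\cdot)\|_{L^1}\leq Cs^{-j/2}$ for $j=0,1,2$. Hence, for $g\in L^\infty(\rd)$ and $0<s\leq T$,
\begin{align}
\|P_sg\|_{\W}&\leq Cs^{-1/2}\|g\|,\label{heat1}\\
\|\delta_hP_sg\|_{\W}&\leq C\min\{s^{-1/2},|h|s^{-1}\}\|g\|\leq C|h|^{1/2}s^{-3/4}\|g\|.\label{heat2}
\end{align}
We also use three standard facts.
\begin{enumerate}[(H1)]
\item For $g\in L^\infty(\rd)$, the map $t\mapsto P_tg\in L^\infty$ is continuous for $t>0$. It is continuous at $t=0$ if and only if $g$ is uniformly continuous. (Necessity holds because $P_tg$ is uniformly continuous for $t>0$.)
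\item If $F$ is bounded and measurable on $[0,T]\times\rd$, then $\int_0^tP_{t-s}F(s)\,ds$ and its spatial gradient are bounded and uniformly continuous on $[0,T]\times\rd$. Indeed, they are the space-time convolutions of $F$, extended by zero, with the integrable kernels $\Psi\chi_{\{0<t<T\}}$ and $\nabla\Psi\chi_{\{0<t<T\}}$.
\item Let $g$ be bounded and continuous on $\rd$. Let $F$ be bounded and continuous on $[\tau,T]\times\rd$, and H\"older continuous in $x$ uniformly in $t$. Then $u(t):=P_{t-\tau}g+\int_\tau^tP_{t-s}F(s)\,ds$ belongs to $C^1_tC^2_x((\tau,T)\times\rd)$ and satisfies $\partial_tu-\nu\Delta u=F$ there \cite[Chapter~1]{Friedman}.
\end{enumerate}

\subsection{A Pointwise Estimate for $(-\Delta)^\alpha$.}
\begin{lem}\label{fraclem}
For $g\in\W(\rd)$ and $k$ as in \eqref{constants},
\begin{equation}\label{fracbd}
\|Ag\|\leq\frac{\nu k}{4}\big(\|\nabla g\|+k\|g\|\big).
\end{equation}
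If $g$ vanishes at infinity, so does $Ag$. If $\theta\in X_T$, then $A\theta$ is continuous on $[0,T]\times\rd$.
\end{lem}
\begin{proof}
Bound the numerator in \eqref{singint} by $\|\nabla g\||z|$ for $|z|\leq1/k$ and by $2\|g\|$ for $|z|>1/k$. This gives
\[
\|Ag\|\leq\mu C_{d,\alpha}|\mathbb{S}^{d-1}|\left(\frac{k^{2\alpha-1}}{1-2\alpha}\|\nabla g\|+\frac{k^{2\alpha}}{\alpha}\|g\|\right)\leq\mu c_{d,\alpha}k^{2\alpha-1}\big(\|\nabla g\|+k\|g\|\big),
\]
and $\mu c_{d,\alpha}k^{2\alpha-1}=\nu k/4$ by the choice of $k$. The other two claims follow by dominated convergence, with the same majorant.
\end{proof}

\section{Proof of Theorem \ref{lipthm}}\label{seclip}
The map $N(g):=H(\nabla g)+Ag$ commutes with translations, and $N(0)=0$. By Lemma \ref{fraclem} there is a constant $K_0$ such that
\begin{equation}\label{Nlip}
\|N(f)-N(g)\|\leq K_0\|f-g\|_{\W}.
\end{equation}
Let $\Phi\theta$ be the right-hand side of \eqref{duhamel}. Since $\|P_t\theta_0\|_{\W}\leq\|\theta_0\|_{\W}$, (H1) and (H2) show that $\Phi$ maps $X_T$ into itself. Following Bielecki \cite{Bielecki}, we use the equivalent norm $\|\theta\|_\gamma:=\sup_{t\in[0,T]}e^{-\gamma t}\|\theta(t)\|_{\W}$. By \eqref{heat1} and \eqref{Nlip},
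\begin{equation}\label{contraction}
\|\Phi\theta-\Phi\varphi\|_\gamma\leq CK_0\left(\int_0^\infty s^{-1/2}e^{-\gamma s}\,ds\right)\|\theta-\varphi\|_\gamma\leq\frac12\|\theta-\varphi\|_\gamma
\end{equation}
once $\gamma$ is large. So $\Phi$ has exactly one fixed point $\theta$ in $X_T$. By uniqueness, the fixed points for different $T$ agree, and they define the global solution.

\smallskip
\noindent\emph{Proof of (a).} By (H2), $\theta-P_t\theta_0\in C([0,T];\W)$. Now apply (H1) to $\theta_0$ and to $\nabla\theta_0$.

\smallskip
\noindent\emph{Proof of (b).} The function $F:=N(\theta)$ is bounded on $[0,T]\times\rd$, and it is continuous for $t>0$ by (H2) and Lemma \ref{fraclem}. From \eqref{Nlip}, \eqref{duhamel} and \eqref{heat2},
\[
\|\delta_hF(t)\|\leq K_0\|\delta_h\theta(t)\|_{\W}\leq CK_0|h|^{1/2}\Big(t^{-3/4}\|\theta_0\|+4T^{1/4}\sup_{s\leq T}\|F(s)\|\Big).
\]
Thus $F$ is H\"older continuous in $x$, uniformly on $[\tau,T]$, for each $\tau\in(0,T)$. The semigroup property gives $\theta(t)=P_{t-\tau}\theta(\tau)+\int_\tau^tP_{t-s}F(s)\,ds$, so (H3) applies. As $\tau$ and $T$ are arbitrary, (b) follows.

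\smallskip
\noindent\emph{Proof of (c).} If $\theta_0(\cdot+h)=\theta_0$, then $\theta(t,\cdot+h)$ is a strong solution with the same data, and so equals $\theta$. Suppose next that $\theta_0$ vanishes at infinity. Let $Y$ be the closed subspace of those $\varphi\in X_T$ such that, for every $t\in(0,T]$, both $\varphi(t)$ and $\nabla\varphi(t)$ are continuous and vanish at infinity. For $\varphi\in Y$ and $s>0$, the function $N(\varphi(s))$ vanishes at infinity, by Lemma \ref{fraclem} and $H(0)=0$. Dominated convergence in the convolutions with $\Psi$ and $\nabla\Psi$ then gives $\Phi\varphi\in Y$. Hence the fixed point lies in $Y$.\qed

\section{Proof of Theorem \ref{mainthm}}\label{secmain}
\subsection{Strategy of the Proof.}
Theorem \ref{mainthm} reduces to the following estimate, in which the Lipschitz constant of $H$ does not appear.

\begin{prop}\label{gradprop}
The solution given by Theorem \ref{lipthm} satisfies \eqref{mainbd}.
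\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}, given Proposition \ref{gradprop}]
For $R>0$, let $H_R(q):=\lambda\min\{|q|,R\}^p$. This function vanishes at $0$, and it is globally Lipschitz because $p\geq1$. A function in $X_T$ whose gradient is bounded by $R$ is a strong solution to \eqref{maineq} if and only if it is a strong solution to \eqref{geneq} with $H=H_R$.

Given $T$, choose $R>2\|\nabla\theta_0\|e^{C_0T}$ and let $\theta$ be the solution for $H_R$. By Proposition \ref{gradprop}, its gradient is bounded by $R$ on $[0,T]$. So on $[0,T]$ it solves \eqref{maineq} and satisfies (a)--(c) and \eqref{mainbd}. Any two strong solutions to \eqref{maineq} on $[0,T]$ solve the same truncated problem when $R$ is large enough, and therefore coincide. Since $T$ is arbitrary, the theorem follows.
\end{proof}

To prove the proposition, we bound a centered difference of $\theta$ with step $\xi$ by a function of $t$ and $\xi$ alone. Such a barrier is not affected by the nonlinearity, which acts only through derivatives in $x$. It does benefit from the diffusion, because the second derivative of a centered difference in the direction of the step equals its second derivative in $\xi$.

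\subsection{The Barrier.}
\begin{proof}[Proof of Proposition \ref{gradprop}]
Let $K$ be the Lipschitz constant of $H$. Fix $T>0$ and set
\[
m:=\|\nabla\theta_0\|,\qquad M:=\sup_{t\in[0,T]}e^{-C_0t}\|\nabla\theta(t)\|.
\]
Then $M<\infty$ because $\theta\in X_T$. We must show that $M\leq2m$, and we may assume $M>0$.

Let $v_1,\dots,v_d$ be any orthonormal basis of $\rd$, and let $\partial_j$ be the derivative along $v_j$. The operators $\partial_j,\nabla,\Delta$ and $A$ always act in $x$. On $[0,T]\times\rd\times[0,\infty)$ define
\[
w(t,x,\xi):=\tfrac12\big[\theta(t,x+\xi v_1)-\theta(t,x-\xi v_1)\big].
\]
For $t>0$ we have $\partial_1^2w=\partial_\xi^2w$, and so
\begin{equation}\label{wave}
\Delta w=\partial_\xi^2w+\sum_{j=2}^d\partial_j^2w.
\end{equation}
Subtracting the equations at $x\pm\xi v_1$ gives $\partial_tw-\nu\Delta w\leq K|\nabla w|+Aw$. Also $|\nabla w|\leq Me^{C_0t}$ and $|w|\leq Me^{C_0t}\xi$, by the definition of $M$. Applying \eqref{fracbd} to $w(t,\cdot,\xi)$, we obtain
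\begin{equation}\label{sub}
\partial_tw-\nu\Delta w-K|\nabla w|\leq\frac{\nu k}{4}Me^{C_0t}(1+k\xi),\qquad 0<t\leq T.
\end{equation}
The barrier is
\[
\Omega(t,\xi):=e^{C_0t}\left[m\xi+\frac{M}{4k}\left(1+k\xi-e^{-k\xi}\right)\right].
\]
Since $C_0=\nu k^2$, the function $e^{C_0t-k\xi}$ solves the heat equation in $(t,\xi)$. The rest of $\Omega$ is affine in $\xi$, so
\begin{equation}\label{super}
\partial_t\Omega-\nu\partial_\xi^2\Omega=\nu k^2e^{C_0t}\left[m\xi+\frac{M}{4k}(1+k\xi)\right]\geq\frac{\nu k}{4}Me^{C_0t}(1+k\xi).
\end{equation}

We claim that $w\leq\Omega$. Put $\langle x\rangle:=(1+|x|^2)^{1/2}$, so that $|\nabla\langle x\rangle|\leq1$ and $\partial_j^2\langle x\rangle\leq1$. For $\epsilon>0$, consider the continuous function
\[
Z:=w-\Omega-\epsilon\big(\langle x\rangle+(K+\nu d)t\big).
\]
It is negative at $\xi=0$, where $w=\Omega=0$, and at $t=0$, where $w\leq m\xi\leq\Omega$. It tends to $-\infty$ as $|x|+\xi\to\infty$, uniformly in $t$, because $w$ is bounded and $\Omega\geq M\xi/4$. So if $Z$ were positive somewhere, it would attain its maximum at a point with $0<t\leq T$ and $\xi>0$. There $\partial_tZ\geq0$, $\nabla Z=0$, $\partial_\xi^2Z\leq0$ and $\partial_j^2Z\leq0$. In view of \eqref{wave}, this gives
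\[
\partial_tw\geq\partial_t\Omega+\epsilon(K+\nu d),\qquad|\nabla w|\leq\epsilon,\qquad\Delta w\leq\partial_\xi^2\Omega+\epsilon(d-1).
\]
Hence, at that point,
\[
\partial_tw-\nu\Delta w-K|\nabla w|\geq\partial_t\Omega-\nu\partial_\xi^2\Omega+\nu\epsilon,
\]
which contradicts \eqref{sub} and \eqref{super}. Thus $Z\leq0$, and letting $\epsilon\to0$ proves the claim.

Since $1-e^{-k\xi}\leq k\xi$, the claim yields
\[
\theta(t,x+\xi v_1)-\theta(t,x-\xi v_1)\leq2\xi\,e^{C_0t}\left(m+\frac M2\right).
\]
Here $t\in[0,T]$, $x\in\rd$, $\xi\geq0$ and the unit vector $v_1$ are arbitrary. Therefore $M\leq m+M/2$, that is, $M\leq2m$.
\end{proof}

\section{Concluding Remarks}\label{secconcl}
Continuous dependence on the data comes with the proof. On $[0,T]$, all data in a bounded subset of $\W$ share one truncation level $R$. If $\theta$ and $\varphi$ are the solutions for two such data, \eqref{contraction} gives $\|\theta-\varphi\|_\gamma\leq2\|\theta_0-\varphi_0\|_{\W}$. The power form of the nonlinearity played no role either. Theorem \ref{mainthm} holds for \eqref{geneq}, with the same constants, whenever $H$ is locally Lipschitz and $H(0)=0$. One truncates by composing $H$ with the nearest-point projection onto the ball $\{|q|\leq R\}$.

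Among bounds that are uniform in $\lambda$ and in the period, the rate $C_0$ has the best possible dependence on $\mu$ and $\nu$. Indeed, take $\lambda=0$ and define $\kappa>0$ by $\mu\kappa^{2\alpha}=2\nu\kappa^2$. Then $e^{\nu\kappa^2t}\cos(\kappa x_1)$ solves \eqref{maineq}, and its growth rate is $\nu\kappa^2=(8c_{d,\alpha})^{-1/(1-\alpha)}C_0$.

The restriction $\alpha<1/2$ enters only through Lemma \ref{fraclem}. The operator $(-\Delta)^{1/2}$ does not map $\W$ into $L^\infty$, so this argument, like that of \cite{Ibdah}, does not cover the original Michelson-Sivashinsky equation.

\end{document}
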